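\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\har}{har}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\LA}{LA}
\DeclareMathOperator{\Res}{Res}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Od}{\mathcal{O}^{\dagger}}
\newcommand{\an}{\mathrm{an}}

\theoremstyle{plain}
\newtheorem{Proposition}{Proposition}[subsection]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem*{Theorem}{Theorem}
\newtheorem*{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The harmonic Frobenius on curves and for $F$-isocrystals]{The fixed point equation of the harmonic Frobenius on curves and for overconvergent $F$-isocrystals}
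\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Jarossay expresses weighted cyclotomic multiple harmonic sums with upper bound $q^{\alpha}$ as convergent power series in $q^{\alpha}$, by means of the fixed point of the Frobenius of $\mathbb{P}^1-\{0,\mu_N,\infty\}$. We extend it to the Taylor coefficients of iterated integrals on curves of any genus. This follows from a theorem with no unipotence hypothesis: a lattice of power series with an overconvergent Frobenius structure is, modulo constants, a free module over the locally analytic functions on $\mathbb{Z}_p$, with a basis of generalized eigenvectors of Dwork's operator. We obtain the optimal radius of convergence in the case of good reduction, and we show that convergence can fail at a bad prime.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Multiple harmonic sums and the iterates of the Frobenius}

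Let $p$ be a prime, $N$ a positive integer prime to $p$, and $q$ a power of $p$ with $q\equiv1\bmod N$. To a word $w=e_{\xi_{d+1}}e_0^{n_d-1}e_{\xi_d}\cdots e_0^{n_1-1}e_{\xi_1}$, where $\xi_i^N=1$, one attaches the weighted cyclotomic multiple harmonic sums
\begin{equation}\label{eq:har}
\har_m(w)=m^{n_1+\cdots+n_d}\sum_{0<m_1<\cdots<m_d<m}
\frac{(\xi_2/\xi_1)^{m_1}\cdots(\xi_{d+1}/\xi_d)^{m_d}\,\xi_{d+1}^{-m}}{m_1^{n_1}\cdots m_d^{n_d}} .
\end{equation}
Up to a sign and a power of $m$, this is the coefficient of $z^m$ in an iterated integral on $\mathbb{P}^1-\{0,\mu_N,\infty\}$. The passage from $m$ to $qm$ is governed by the crystalline Frobenius, and Jarossay \cite{J2} calls it the harmonic Frobenius.

The main theorem of \cite{J3} says that $\har_{q^\alpha}(w)$ is a $p$-adically convergent power series in $q^\alpha$. Its \emph{fixed point equation} gives this series in terms of the Frobenius-invariant path, that is, of the $p$-adic cyclotomic multiple zeta values of \cite{F,Y}. Its two \emph{iteration equations} give the same series in terms of a chosen iterate of the Frobenius. They could a priori contain powers of $\alpha$, and the comparison with the fixed point equation shows that they do not.

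The iteration equations are extended in \cite{J4} to roots of unity of order divisible by $p$. Other formulas relating $p$-adic multiple zeta values to harmonic sums are due to \"Unver \cite{U} and to Furusho and Jarossay \cite{FJ}. These works concern the projective line, where the coefficients are explicit sums. For more general differential equations, the results known to us on the coefficients of index $p^\alpha m$ are congruences. We mention those of Atkin and Swinnerton-Dyer \cite{ASD}, of Katz \cite{Ka2}, and of Beukers and Vlasenko \cite{BV}; the last are modulo $p^{k\alpha}$ with $k<p$, under Hasse--Witt conditions. The compactness of Dwork's operator gives asymptotic expansions in $\alpha$, but it does not give their convergence.

We show that exact convergent expansions exist on curves of any genus, and also for non-unipotent equations.

\subsection{Principles of the proof}

The proof in \cite{J3} rests on the estimates of \cite{J1}, which are obtained by computing with explicit sums. We replace them by the following argument.

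The coefficient of $z^m$ is a linear form which vanishes on the image of $\nabla-m$, where $\nabla$ is the connection along $z\frac{d}{dz}$. Near a singular point $\xi\ne0,\infty$, the function $(z/\xi)^s$ conjugates $\nabla-s$ to $\nabla$ and is analytic in $s$. Together with a compactness argument, this reduces any section, modulo the image of $\nabla-s$, to a fixed finite family, analytically for $s$ near $0$. The Frobenius then carries the reduction from a neighbourhood of $0$ to all of $\mathbb{Z}_p$. On a curve, we identify the resulting analytic functions by integrating repeatedly against $dz/z$.

The idea of letting the exponent $s$ vary analytically comes from Dwork's Boyarsky principle \cite{Dw}; see also Loeser \cite{Lo}. Passing from local to global finiteness by compactness is as in Crew \cite{Cr}. Our diagonalization of the Frobenius of the fundamental group is the argument by weights and local monodromy which underlies its known semisimplicity (see \cite{BL}).

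\subsection{Definitions}\label{ss:def}

Let $K$ be a finite extension of $\mathbb{Q}_p$, with $|p|=p^{-1}$. Let $q$ be a power of $p$, and $S\subset K$ a non-empty set of $(q-1)$-th roots of unity. All operators are $K$-linear. We enlarge $K$, without changing $q$, whenever we need it to contain some eigenvalues.

Let $\A^\dagger\subset K[[z]]$ be the ring of overconvergent functions on $U^{\an}=\mathbb{P}^{1,\an}-\bigcup_{\xi\in S}B(\xi,1)$, where $B$ denotes an open disc. We write $f[m]$ for the coefficient of $z^m$ in $f$, and we put
$$\theta f=z\frac{df}{dz},\qquad \varphi f=f(z^q),\qquad \psi f=\sum_m f[qm]z^m .$$
A \emph{Frobenius lattice of series} is a finitely generated $\A^\dagger$-submodule of $K[[z]]$ stable under $\theta$, $\varphi$ and $\psi$. Consider a differential system over $\A^\dagger[z,z^{-1}]$ with a Frobenius structure. If $f$ is a component of a Laurent series solution, then $Q(\theta)f$ lies in such a lattice for some polynomial $Q$ with $Q(0)\neq0$ (\S\ref{ss:mod}). Nothing is assumed about the singularities inside the discs $B(\xi,1)$.

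Let $\LA$ be the ring of locally analytic functions $\mathbb{Z}_p\to K$. It acts on $K[[z]]$ by $(F(\theta)f)[m]=F(m)f[m]$. We say that $F$ has \emph{radius at least} $R$ if, for each $a\in\mathbb{Z}_p$, its Taylor series at $a$ converges and represents $F$ on $|s-a|<R$. Put
$$\omega=p^{-1/(p-1)},\qquad \ell(r)=\max_{j\ge0}p^jr^{p^j}\quad(0<r<1).$$
Given one point $x_\xi\in K\cap B(\xi,1)$ for each $\xi\in S$, put
\begin{equation}\label{eq:R}
r_*=\max\Big(\omega^p,\ \max_{\xi\in S}|x_\xi-\xi|\Big),\qquad R_*=\omega/\ell(r_*).
\end{equation}
If $x_\xi=\xi$ for all $\xi$, then $R_*=p$. If the $x_\xi$ are unramified over $\mathbb{Q}_p$, then $R_*\ge p\omega$, which exceeds $1$ for odd $p$.

Now let $X$ be a curve over $K$, $z$ a function on $X$, and $b$ a simple zero of $z$. We assume hypothesis (C1) of \S\ref{ss:curve}, which concerns only the part of $X$ above $U^{\an}$. The further hypothesis (C2) is one of good reduction inside the discs $B(\xi,1)$. For data over a number field, both can be satisfied at almost all places.

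Let $\bar Y$ be the reduction of $X$ above $\mathbb{G}_m-S$. Choose a basis $h_i\frac{dz}{z}$ ($0\le i\le\beta$) of $H^1_{\mathrm{rig}}(\bar Y)$ made of Frobenius eigenvectors, with eigenvalues $\pi_i$, such that $h_0=1$ and $h_i(b)=0$ for $i\geq1$. Let $\U=K\langle\langle e_0,\ldots,e_\beta\rangle\rangle$. For a word $w$, we denote by $|w|$ its length, by $\pi_w$ the product of the $\pi_i$ over its letters, by $\gamma[w]$ its coefficient in $\gamma\in\U$, and by $\Li_w$ the corresponding iterated integral from $b$. Let $\W$ be the set of non-empty words which neither begin nor end with $e_0$.

The Frobenius of the fundamental group is an automorphism $\phi$ of $\U$. The role of the fixed point is played by an automorphism $\nu$ of $\U$, fixing $e_0$, such that $\phi\nu(e_i)=\pi_i\nu(e_i)$ (Lemma \ref{lem:nu}). In the cyclotomic case $\nu(e_\xi)$ is the conjugate of $e_\xi$ by the Frobenius-invariant path. For $w,u\in\W$ we put
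\begin{equation}\label{eq:F}
F^{\nu}_{w,u}(s)=\nu(u)\Big[\frac1{1-se_0}w\Big]=\sum_{l\ge0}\nu(u)[e_0^lw]\,s^l .
\end{equation}
This matrix generalizes the pro-unipotent harmonic action of \cite{J3}.

\subsection{Results}

\begin{Theorem}
\textup{(i) (differential equations)} Let $\M$ be a Frobenius lattice of series. The space $\M/(\theta\M+K\cap\M)$ has a finite basis represented by generalized eigenvectors $E_1,\ldots,E_h\in\M$ of $\psi$ with non-zero eigenvalues. For any such choice and any $f\in\M$, there are unique $F_1,\ldots,F_h\in\LA$ such that
\begin{equation}\label{eq:main1}
f[m]=\sum_{i=1}^hF_i(m)\,E_i[m]\qquad\text{for all }m\ge1,
\end{equation}
and every element of $\LA^h$ occurs. Moreover, a finitely generated $\A^\dagger$-submodule of $K[[z]]$ is a Frobenius lattice of series if and only if it is generated over $\LA$ by a finite-dimensional space $E$ with $\psi E=E$.

\textup{(ii) (curves)} Assume \textup{(C1)}. There are series $E_u\in zK[[z]]$ $(u\in\W)$ with $E_u[qm]=\pi_u^{-1}E_u[m]$, and functions $F_{w,u}\in\LA$ whose Taylor series at $0$ is $F^\nu_{w,u}$, such that
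\begin{equation}\label{eq:main2}
\Li_w[q^\alpha m]=\sum_{u\in\W,\ |u|\le|w|}\pi_u^{-\alpha}\,F_{w,u}(q^\alpha m)\,E_u[m]
\qquad\text{for all }w\in\W,\ m\ge1,\ \alpha\ge0 .
\end{equation}

\textup{(iii) (radius)} Under \textup{(C1)} and \textup{(C2)}, the $F_{w,u}$ have radius at least $R_*$. The same holds for the $F_i$ in \eqref{eq:main1} when $\M$ comes from a system with good reduction and $f$ from a rational section, in the sense of \S\ref{ss:adm}.

\textup{(iv) (optimality)} The bound $R_*=p$ is attained on $\mathbb{P}^1-\{0,1,\infty\}$. For each $p$, there is an iterated integral defined over $\mathbb{Q}$ whose coefficients of index $q^\alpha$ have no convergent expansion of the above type, for any power $q$ of $p$.
\end{Theorem}

When $R_*>1$, the function $F_{w,u}$ in \eqref{eq:main2} is the power series \eqref{eq:F}, for all $m$ and $\alpha$. The case $X=\mathbb{P}^1$, $S=\mu_N$, $m=1$ is the fixed point equation of \cite{J3} (\S\ref{ss:cyc}). As in that case, no power of $\alpha$ occurs in \eqref{eq:main2}. In positive genus, the new feature is the presence of the Weil numbers $\pi_u$. For $|w|=1$, the equation is an exact formula for the coefficients studied by Atkin and Swinnerton-Dyer. An iteration equation is deduced in \S\ref{ss:iter}.

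For $\M=\A^\dagger$, part (i) is the classical description of Taylor coefficients by locally analytic functions (\cite{Am,AF}; compare \cite{J1}, Appendix A). In the non-unipotent case we obtain the following.

\begin{Corollary}
Let $k$ be a number field, and let $f\in k((z))$ be a solution of a Picard--Fuchs equation of a smooth proper family over an open subset of $\mathbb{P}^1_k$. For almost all $p$ and every embedding $k\subset\overline{\mathbb{Q}}_p$, there are a power $q$ of $p$, non-zero numbers $\lambda_1,\ldots,\lambda_h$, power series $F_1,\ldots,F_h$ converging on $|s|<1$, and polynomials $P_{i,m}$, such that
$$f[q^\alpha m]=\sum_{i=1}^h\lambda_i^\alpha\,P_{i,m}(\alpha)\,F_i(q^\alpha m)\qquad\text{for all }m\geq1,\ \alpha\ge1 .$$
\end{Corollary}

We do not treat wild ramification at $0$ or $\infty$. We also do not generalize the formula with Bernoulli numbers of \cite{J3}, \S3, which depends on the shape of \eqref{eq:har}.

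Part (i), the second half of (iii) and the corollary are proved in \S2. Part (ii) and the first half of (iii) are proved in \S3, and part (iv) in \S4.

\section{Preliminaries}

\subsection{Overconvergent functions}

Radii are taken in $p^{\mathbb{Q}}$. For $r<1$, let $\A_r$ be the Banach algebra of analytic functions on $V_r=\mathbb{P}^{1,\an}-\bigcup_{\xi}B(\xi,r)$. Its elements are the series
$$c+\sum_{\xi\in S}\sum_{k\ge1}c_{\xi,k}(z-\xi)^{-k},\qquad |c_{\xi,k}|r^{-k}\to0 .$$
The norm is the maximum of $|c|$ and the $|c_{\xi,k}|r^{-k}$. It is also the largest of the supremum norms on the circles $|z-\xi|=r$. For $r'<r$ the inclusion $\A_{r'}\subset\A_r$ is compact, that is, a limit of operators of finite rank. The ring $\A^\dagger=\bigcup_r\A_r$ is a principal ideal domain.

Fix $\xi_0\in S$ and put $\eta=z/(z-\xi_0)^2$. Let $\B_r=\A_r[1/\eta]=\A_r[z,z^{-1}]$ and $\B^\dagger=\bigcup_r\B_r$.

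If $\omega<|y-1|<1$ then $|y^p-1|=|y-1|^p$, and if $|y-1|\le\omega$ then $|y^p-1|\le\omega^p$. Hence, for $r>\omega^p$, the map $z\mapsto z^q$ is finite and flat from $V_{r^{1/q}}$ to $V_r$. Its trace is $q\psi$, so we have bounded maps $\varphi:\A_r\to\A_{r^{1/q}}$ and $\psi:\A_{r^{1/q}}\to\A_r$.

The number $\ell(r)$ is the supremum norm of $\log(z/\xi)$ on $|z-\xi|\le r$. Since $\ell(r^{1/p})=\max(r^{1/p},p\ell(r))$, and $r^{1/p}\le pr$ for $r\ge\omega^p$, we have
\begin{equation}\label{eq:ell}
\ell(r^{1/q})=q\,\ell(r)\qquad(r\ge\omega^p).
\end{equation}

\subsection{Frobenius modules, lattices and realizations}\label{ss:mod}

\begin{Definition}
A \emph{Frobenius module} is a module of row vectors $M=(\B^\dagger)^n$ with operators $\nabla g=\theta g+gA$ and $\varphi g=g(z^q)C$, where $A\in M_n(\B^\dagger)$ and $C\in GL_n(\B^\dagger)$ satisfy
\begin{equation}\label{eq:hor}
\theta C=qA(z^q)C-CA .
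\end{equation}
We define $\psi$ on $M$ by applying $\psi$ to the entries of $gC^{-1}$. A \emph{Frobenius lattice} is a finitely generated $\A^\dagger$-submodule $L$ of $M$ with $L[1/\eta]=M$, stable under $\nabla$, $\varphi$ and $\psi$. A \emph{realization} is a $\B^\dagger$-linear map $\iota:M\to K((z))$ with $\iota\nabla=\theta\iota$ and $\iota\varphi=\varphi\iota$.
\end{Definition}

We have $\nabla\varphi=q\varphi\nabla$, $\psi\nabla=q\nabla\psi$, and $\psi(a\,\varphi g)=\psi(a)g$ for $a\in\B^\dagger$. The last formula shows that $\psi\varphi=1$ and that realizations commute with $\psi$.

\begin{Lemma}
The image of a Frobenius lattice by a realization is a Frobenius lattice of series. Conversely, a Frobenius lattice of series $\M$ is a Frobenius lattice in the Frobenius module $\M[1/\eta]$.
\end{Lemma}

\begin{proof}
The elements of $\iota(L)$ have poles of bounded order, and $\iota(L)$ is stable under $\varphi$. So $\iota(L)\subset K[[z]]$, which gives the first assertion.

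The module $\M[1/\eta]$ is free, with a basis $y_1,\ldots,y_n$. If $\sum a_i\varphi(y_i)=0$, then $\sum\psi(z^{j}a_i)y_i=0$ for all $j\in\mathbb{Z}$, so all $a_i$ vanish. Thus the matrix $C$ of $\varphi$ has non-zero determinant. By \eqref{eq:hor}, $\theta(\det C)\in\B^\dagger\det C$. Hence $\det C$ has no zero on $U^{\an}-\{0,\infty\}$, and is a unit of $\B^\dagger$.
\end{proof}

\begin{Lemma}\label{lem:plus}
Let $M$ be a Frobenius module.

\textup{(i)} There is a Frobenius lattice $M^+$ such that each $g\in M$ satisfies $Q(\nabla)g\in M^+$ for a monic polynomial $Q$ with non-zero rational roots. The polynomial $Q$ depends only on the formal expansions of $g$ and $A$ at $0$ and $\infty$.

\textup{(ii)} Let $v:M\to K((z))$ be non-zero, $\B^\dagger$-linear and horizontal. There is a Frobenius module, equal as a differential module to a direct sum of copies of $M$, with a realization whose restriction to the first copy is $v$.
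\end{Lemma}

\begin{proof}
(i) The differential module $M\otimes K((z))$ is isomorphic to its pull-back by $z\mapsto z^q$. This pull-back multiplies the irregularity and the exponents by $q$. So the module is regular with rational exponents. Each of its elements is then uniquely a $z$-adically convergent sum of generalized eigenvectors of $\nabla$, with rational eigenvalues $\mu$ tending to $+\infty$. The same holds at $\infty$, with $\mu$ tending to $-\infty$.

Let $M^+$ be the set of $g$ which involve only eigenvalues $\mu\ge0$ at $0$ and $\mu\le0$ at $\infty$. It is an $\A^\dagger$-module lying between $\eta^c(\A^\dagger)^n$ and $\eta^{-c}(\A^\dagger)^n$ for some $c$. The operators $\nabla,\varphi,\psi$ multiply $\mu$ by $1,q,q^{-1}$, so they preserve $M^+$. Take $Q=\prod(s-\mu)^n$, over the finitely many $\mu$ of the wrong sign occurring in $g$.

(ii) The space $H$ of horizontal linear maps $M\to K((z))$ is finite-dimensional. For $v\in H$, define $v'\in H$ by $v'(a\,\varphi g)=a\,\varphi(v(g))$. The map $v\mapsto v'$ is injective, hence bijective. On $M\otimes_KH$, put $\varphi(g\otimes v)=\varphi g\otimes v'$ and $\iota(g\otimes v)=v(g)$.
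\end{proof}

\subsection{Admissible radii}\label{ss:adm}

We call a connection on an annulus with coordinate $t$ \emph{constant} if, in some basis, its matrix is $\mathsf{N}\,dt/t$ with $\mathsf N$ a constant matrix whose eigenvalues lie in $\mathbb{Z}_{(p)}$. We use the following known results on a connection with a Frobenius structure on an annulus $r<|t|<1$.

\begin{itemize}
\item[(R1)] (Dwork; \cite{Ke2}, Chapter 17.) Its generic radius of convergence on the circle $|t|=\rho$ tends to $1$ as $\rho\to1$.
\item[(R2)] (Local monodromy theorem \cite{An,Ke1,Me}.) For $r$ close to $1$, it becomes unipotent, hence constant, on a finite \'etale cover by an annulus $r^{1/e}<|t'|<1$ defined over a finite extension of $K$, with $|t|=|t'|^e$.
\item[(R3)] (Transfer theorem \cite{Ch}; \cite{Ke2}, Chapter 13.) Suppose that it extends to $|t|<1$, with a single singularity at $t=0$ which is regular with exponents in $\mathbb{Z}_{(p)}$. Then it is made constant by a change of basis which is analytic and invertible on $0<|t|<1$ and meromorphic at $0$.
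\end{itemize}

\begin{Definition}
A radius $r_0\in[\omega^p,1)$ is \emph{admissible} for a Frobenius module, with its given basis, if:

(a) $A\in M_n(\B_r)$ and $C\in GL_n(\B_{r^{1/q}})$ for all $r>r_0$;

(b) for each $\xi\in S$, there is a finite-dimensional space $H_\xi$ of analytic vectors on $r_0<|z-\xi|<1$ such that $\mathcal{O}(I)^n=\nabla\mathcal{O}(I)^n+H_\xi$ for every concentric open subannulus $I$.
\end{Definition}

\begin{Lemma}\label{lem:adm}
Every Frobenius module has an admissible radius.
\end{Lemma}

\begin{proof}
Condition (a) holds for $r_0$ close to $1$. For a constant connection, $k+\mathsf N$ is invertible for all but finitely many $k\in\mathbb{Z}$, and the norm of its inverse grows polynomially in $k$. So, on every open subannulus, the first cohomology is spanned by the constant vectors times $t^k\,dt/t$, for the exceptional $k$. In general we apply this on the cover given by (R2). The trace is surjective on cohomology, so the traces of these forms give (b).
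\end{proof}

Let $\Sigma=\{0,\infty\}\cup\{x_\xi\}_{\xi\in S}$, with $x_\xi$ as in \eqref{eq:R}. We say that $A\in M_n(K(z))$ has \emph{good reduction} if the following hold. Its poles lie in $\Sigma$. The system is regular singular at each point of $\Sigma$, with exponents in $\mathbb{Z}_{(p)}$. Equation \eqref{eq:hor} has an invertible solution $C$ over the overconvergent functions on $U^{\an}\cap\{|z|=1\}$. A \emph{rational section} is a vector of rational functions with poles in $\Sigma$.

\begin{Proposition}\label{prop:good}
If $A$ has good reduction, then $(A,C)$ defines a Frobenius module for which $r_*$ is admissible.
\end{Proposition}

\begin{proof}
A horizontal map between two constant connections is given by Laurent polynomials, because its coefficient of $t^k$ is an eigenvector with eigenvalue $k$ of a fixed linear map. At $0$ and $\infty$, both the connection and its pull-back by $z\mapsto z^q$ are constant by (R3). So $C$ and $C^{-1}$ extend to these two residue discs, with poles only at the centres (compare \cite{KT}, \S2).

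Let $t=z-\xi$. By (R3) the connection has the form $\mathsf N\,d\log(z-x_\xi)$ on $B(\xi,1)-\{x_\xi\}$. On $r_*<|t|<1$ we have $z-x_\xi=tv_1$ with $|v_1-1|<1$. On $r_*^{1/q}<|t|<1$ we have
$$z^q-x_\xi=\prod_{\zeta^q=1}\big(t+\xi(1-\zeta)\big)+\xi-x_\xi=t^qv_2,\qquad |v_2-1|<1,$$
because $|1-\zeta|\le\omega^{p/q}$. The matrices $v_1^{\mathsf N}$ and $v_2^{\mathsf N}$ are analytic and invertible, since the eigenvalues of $\mathsf N$ are in $\mathbb{Z}_p$. Thus the connection is constant on the first annulus, which gives (b). Its pull-back is constant on the second annulus, so $C^{\pm1}$ extend to that annulus. This gives (a).
\end{proof}

Let $L$ be a Frobenius lattice and $r_0$ an admissible radius. The principal ideal domain $P=K[(z-\xi_0)^{-1}]$ satisfies $P/\eta^c=\A^\dagger/\eta^c$ for all $c$. So $L$ has a basis obtained from the given one by a matrix in $GL_n(P[1/\eta])$. This change of basis preserves admissibility and rational sections. In the new basis we put $L_r=\A_r^n=L\cap\B_r^n$ for $r>r_0$. We then have $A\in M_n(\A_r)$, and bounded maps
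\begin{equation}\label{eq:maps}
\nabla:L_r\to L_r,\qquad\varphi:L_r\to L_{r^{1/q}},\qquad\psi:L_{r^{1/q}}\to L_r .
\end{equation}

\section{Iteration of the harmonic Frobenius of a Frobenius lattice}

We fix a Frobenius lattice $L$ and an admissible radius $r_0$. An \emph{analytic family} on $|s-a|\le\rho$ is a power series in $s-a$, with coefficients in a Banach space, converging on that disc. For an integer $m\geq0$, we write $g\equiv_mg'$ if $g-g'\in(\nabla-m)L$. This implies $\iota(g)[m]=\iota(g')[m]$ for every realization $\iota$.

\subsection{Reduction modulo the image of $\nabla-m$}

\begin{Lemma}\label{lem:smooth}
Let $r,r_1\in(r_0,1)$, let $a\ge0$ be an integer, and let $\rho<\omega/\ell(r)$. There is an analytic family of bounded operators $\Gamma(s):L_r\to L_{r_1}$ on $|s-a|\le\rho$ such that $g\equiv_m\Gamma(m)g$ whenever $|m-a|\le\rho$.
\end{Lemma}

\begin{proof}
We may assume $r_1<r$. Choose $r<r'<r''<1$ with $\rho<\omega/\ell(r'')$. Fix $\xi\in S$, put $t=z-\xi$, and let $I$ be the annulus $r<|t|<r''$.

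The map $\mathcal{O}(I)^n\oplus H_\xi\to\mathcal{O}(I)^n$, $(v,y)\mapsto\nabla v+y$, is a continuous surjection of Fr\'echet spaces with finite-dimensional kernel. By the Hahn--Banach and open mapping theorems, it has a continuous linear section $(J_1,J_2)$. The series
$$\chi_s=(z/\xi)^a\exp\big((s-a)\log(z/\xi)\big)$$
is an analytic family, on $|s-a|\le\rho$, of invertible functions on $|t|\le r''$. It satisfies $(\nabla-s)\chi_s=\chi_s\nabla$. For $g\in L_r$, put $v_\xi=\chi_sJ_1(\chi_s^{-1}g)$ and $y_\xi=\chi_sJ_2(\chi_s^{-1}g)$. Then
$$g=(\nabla-s)v_\xi+y_\xi\quad\text{on }|t|=r',$$
and $y_\xi$ is analytic on $r_1\le|t|\le r'$.

Let $v\in L_{r'}$ be the sum, over $\xi\in S$, of the parts of negative degree in $z-\xi$ of the $v_\xi$. Put $\Gamma(s)g=g-(\nabla-s)v\in L_{r'}$. On the circle $|z-\xi|=r'$ we have
$$\Gamma(s)g=(\nabla-s)(v_\xi-v)+y_\xi .$$
The vector $v_\xi-v$ is analytic on the disc $|t|\le r'$, and $A$ is analytic on $r_1\le|t|\le r'$. So the right-hand side is analytic on this annulus. Hence each polar part of $\Gamma(s)g$ converges on $V_{r_1}$, that is, $\Gamma(s)g\in L_{r_1}$. These polar parts and the constant term are obtained from $g$ by composing analytic families of bounded operators. So $\Gamma(s)$ is such a family.
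\end{proof}

\begin{Lemma}\label{lem:red}
The space $L/\nabla L$ is finite-dimensional. Let $g_1,\ldots,g_h\in L$ span it, and let $r_2\in(r_0,1)$. There are $\epsilon>0$ and analytic families $c_i(s)$, on $|s|\le\epsilon$, of bounded linear forms on $L_{r_2}$ such that
$$g\equiv_m\sum_ic_i(m)(g)\,g_i\qquad(g\in L_{r_2},\ |m|\le\epsilon).$$
\end{Lemma}

\begin{proof}
Apply Lemma \ref{lem:smooth} with $r=r_2$, $r_1<r_2$ and $a=0$, and view $\Gamma(s)$ as an endomorphism of $L_{r_2}$. Since $\Gamma(0)$ is compact, there is $T$ of finite rank with $\|\Gamma(0)-T\|<1$. On a small disc about $0$, the geometric series defines an analytic family $W(s)=(1-\Gamma(s)+T)^{-1}$. For $m$ in that disc,
\begin{equation}\label{eq:TW}
g=(1-\Gamma(m))W(m)g+TW(m)g\equiv_mTW(m)g .
\end{equation}
Let $\mathbf{y}=(y_j)$ be a basis of the image of $T$. By Lemma \ref{lem:smooth} and \eqref{eq:TW}, each element of $L$ is congruent, for $m$ near $0$, to a combination of the $y_j$ with coefficients analytic in $m$. The case $m=0$ gives the first assertion.

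Write $y_j=\sum_ia_{ji}g_i+\nabla v_j$ with $v_j\in L$. We have $\nabla v_j\equiv_mmv_j$. Applying the previous paragraph to the finitely many $v_j$, we get an analytic matrix $Z(s)$ near $0$ with
$$(1-mZ(m))\,\mathbf{y}\equiv_m\Big(\sum_ia_{ji}g_i\Big)_j .$$
The matrix $1-sZ(s)$ is invertible near $0$. We solve for $\mathbf y$ and substitute in \eqref{eq:TW}.
\end{proof}

\subsection{The generalized eigenvectors of $\psi$}

For a space $V$ on which $\psi$ acts and $\lambda\ne0$, let $V(\lambda)$ be the generalized eigenspace. From now on, generalized eigenvectors are understood to have non-zero eigenvalue.

\begin{Lemma}\label{lem:eig}
\textup{(i)} The space $L(\lambda)$ is finite-dimensional, and is zero for $|\lambda|$ large.

\textup{(ii)} For $k\ge1$, the map $L(\lambda)\to(L/\nabla^kL)(\lambda)$ is surjective with kernel $\nabla^kL(\lambda/q^k)$. It is bijective for $k$ large.

\textup{(iii)} The space $L/\nabla L$ is spanned by generalized eigenvectors of $L$. If $g_1,\ldots,g_h$ are generalized eigenvectors which span it, then $L(\lambda)\subset\sum_iK[\nabla]g_i$ for every $\lambda\neq0$.
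\end{Lemma}

\begin{proof}
(i) Let $r>r_0$. By \eqref{eq:maps}, $\psi$ maps $L_r$ into $L_{r'}$ for some $r'<r$, so it is compact on $L_r$. Any $g\in L$ has $\psi^jg\in L_r$ for $j$ large. If $g\in L(\lambda)$, then $g\in K[\psi]\psi^jg$, so $L(\lambda)\subset L_r$. By the Riesz theory of \cite{Se}, $L(\lambda)$ is finite-dimensional and $L_r=L(\lambda)\oplus L_r'(\lambda)$, where $L_r'(\lambda)=\bigcap_j(\psi-\lambda)^jL_r$. Also $L(\lambda)=0$ if $|\lambda|$ exceeds the norm of $\psi$ on $L_r$.

(ii) Represent a class of $(L/\nabla^kL)(\lambda)$ in some $L_r$. The class of its component in $L_r'(\lambda)$ lies in $(L/\nabla^kL)(\lambda)$ and in the image of every power of $\psi-\lambda$. As $L/\nabla^kL$ is finite-dimensional, that class is zero. This gives the surjectivity.

We have $(\psi-\lambda)\nabla^k=q^k\nabla^k(\psi-\lambda/q^k)$. So $\nabla^k$ maps the decomposition of $L_r$ for $\lambda/q^k$ into the decomposition for $\lambda$. This gives the kernel, which vanishes for $k$ large by (i).

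(iii) Since $\psi\varphi=1$, the operator $\psi$ is surjective, hence bijective, on $L/\nabla L$. So (ii) gives the first assertion. It also gives $L(\lambda)\subset\sum_iKg_i+\nabla L(\lambda/q)$. We iterate this inclusion, and the process stops by (i).
\end{proof}

\subsection{Existence of the expansion}

\begin{Proposition}\label{prop:exist}
Let $\iota$ be a realization and $\M=\iota(L)$. Let $E_1,\ldots,E_h\in\M$ be generalized eigenvectors spanning $\M/\theta\M$. Let $g\in L_r$ and $\rho<\omega/\ell(r)$. There are functions $F_i$, analytic on every closed disc of radius $\rho$ centred in $\mathbb{Z}_p$, such that $\iota(g)[m]=\sum_iF_i(m)E_i[m]$ for all $m\ge0$.
\end{Proposition}

\begin{proof}
These discs are disjoint and finite in number. So it suffices to treat one of them, $|s-a|\le\rho$, with $a$ a non-negative integer.

Choose generalized eigenvectors $g_j$ spanning $L/\nabla L$, and take $r_2$, $\epsilon$ and $c_j$ as in Lemma \ref{lem:red}. Choose $k$ with $q^{-k}\max(1,\rho)\le\epsilon$. We have $\varphi^kg\in L_{r^{1/q^k}}$, and $q^{-k}\rho<\omega/\ell(r^{1/q^k})$ by \eqref{eq:ell}. So Lemma \ref{lem:smooth} gives a family $\Gamma(s):L_{r^{1/q^k}}\to L_{r_2}$ on $|s-q^ka|\le q^{-k}\rho$. This disc is contained in $|s|\le\epsilon$. For $|m-a|\le\rho$ we obtain
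$$\iota(g)[m]=\iota(\varphi^kg)[q^km]=\sum_jc_j(q^km)\big(\Gamma(q^km)\varphi^kg\big)\cdot\iota(\psi^kg_j)[m].$$
The first factor of each term is analytic in $m$ on $|s-a|\le\rho$. The series $\iota(\psi^kg_j)$ lies in a generalized eigenspace of $\M$. By Lemma \ref{lem:eig} (iii) applied to $\M$, it lies in $\sum_iK[\theta]E_i$.
\end{proof}

\subsection{Uniqueness of the expansion, and the converse}

\begin{Lemma}\label{lem:LA}
A Frobenius lattice of series $\M$ is stable under $\LA$.
\end{Lemma}

\begin{proof}
Let $F\in\LA$ and $f\in\M$. By Amice's theorem \cite{Am}, $F(s)=\sum_ka_k\binom sk$ with $|a_k|=O(\delta^k)$ for some $\delta<1$. We have $\binom\theta k=\frac{z^k}{k!}\frac{d^k}{dz^k}$. By (R1), we can choose $r$ such that $f\in\M_r$ and the generic radius of convergence exceeds $\delta$ on each circle $|z-\xi|=r$. The norm of $\M_r$ is computed on these circles, where $|z|=1$. So $\sum_ka_k\binom\theta kf$ converges in $\M_r$. Each Taylor coefficient is a continuous linear form on $\M_r$, so the sum is $F(\theta)f$.
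\end{proof}

\begin{proof}[Proof of part \textup{(i)} of the theorem]
The $E_i$ exist by Lemmas \ref{lem:red} and \ref{lem:eig}. Proposition \ref{prop:exist}, applied to the $E_i$ together with the constant $1$ if $1\in\M$, gives \eqref{eq:main1}. By Lemma \ref{lem:LA}, every element of $\LA^h$ occurs.

For the uniqueness, we first show that the sequences $E_i[m]$, for $m\ge1$ near $0$, are linearly independent over the ring of analytic germs at $0$. Given a relation, extend its coefficients by zero outside a small disc. We obtain $F_i\in\LA$ with $\sum F_i(\theta)E_i\in K\cap\M$. Write $F_i=F_i(0)+sG_i$ with $G_i\in\LA$. By Lemma \ref{lem:LA}, $\sum F_i(0)E_i\in\theta\M+K\cap\M$, so all $F_i(0)$ vanish. The $G_i$ then satisfy the same relation for $m\geq1$. By induction, all Taylor coefficients of the $F_i$ at $0$ vanish.

Now suppose that $\sum F_i(m)E_i[m]=0$ for all $m\ge1$, and that $F_1(a)\ne0$ for an integer $a\ge0$. The operator $\theta$ acts on the finite-dimensional space $\eta^{-a}\M/\M$. So there is a non-zero polynomial $Q$ with $Q(\theta)(z^aE_j)\in\M$ for all $j$. Apply \eqref{eq:main1} to these series at the index $m+a$, with $m$ near $0$, and eliminate $E_1[m+a]$ by the relation. The $h$ sequences $Q(m+a)E_j[m]$ become combinations of $h-1$ sequences, with coefficients in the ring of germs. This ring is a domain, so they are linearly dependent, contrary to the previous paragraph. Hence each $F_i$ vanishes on the non-negative integers, and so on $\mathbb{Z}_p$.

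Finally, Proposition \ref{prop:exist} and Lemma \ref{lem:LA} show that $\M=\LA\cdot E$, where $E$ is a finite sum of spaces $\M(\lambda)$. Conversely, suppose that $\M=\LA\cdot E$ with $\psi E=E$. It is stable under $\theta$. For $y\in E$ we have $\psi(F(\theta)y)=F(q\theta)\psi y$ and $\varphi(F(\theta)\psi y)=\tilde F(\theta)y$, where $\tilde F(s)$ is $F(s/q)$ on $q\mathbb{Z}_p$ and $0$ elsewhere. So $\M$ is stable under $\psi$ and $\varphi$.
\end{proof}

\subsection{Good reduction and Picard--Fuchs equations}

The next statement is the second half of part (iii) of the theorem.

\begin{Proposition}\label{prop:radius}
Suppose that $A$ has good reduction. Let $L$ be a Frobenius lattice, $\iota$ a realization, and $g\in L$ a rational section. Then the functions $F_i$ attached to $\iota(g)\in\iota(L)$ by \eqref{eq:main1} have radius at least $R_*$.
\end{Proposition}

\begin{proof}
By Proposition \ref{prop:good}, $r_*$ is admissible, and $g\in L_r$ for all $r>r_*$. So Proposition \ref{prop:exist} applies to every $\rho<R_*$. By uniqueness, the functions obtained do not depend on $\rho$.
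\end{proof}

\begin{proof}[Proof of the corollary]
We have $f=v(g)$, where $g$ is a section of a Gauss--Manin connection and $v$ is a horizontal map to $k((z))$. Enlarge $k$ and shrink the base so that it is $\mathbb{P}^1-\Sigma$, with $\{0,1,\infty\}\subset\Sigma\subset\mathbb{P}^1(k)$, and so that $g$ has no pole on it.

The connection is regular with rational exponents \cite{Ka1}. At almost all places it has an overconvergent Frobenius structure (\cite{Ber}; see \cite{Ke2}, Chapter 22). So at almost all places it has good reduction in the sense of \S\ref{ss:adm}, with $q$ the cardinality of the residue field and $R_*\ge p\omega>1$.

By Lemma \ref{lem:plus} and Proposition \ref{prop:radius}, $Q(m)f[m]=\sum G_i(m)E_i[m]$ for $m\ge1$, where the $G_i$ converge on $|s|<R_*$. The polynomial $Q$ does not depend on the place, and its roots are units at almost all places. So $F_i=G_i/Q$ converges on $|s|<1$. Since $E_i$ is a generalized eigenvector, $E_i[q^\alpha m]=(\psi^\alpha E_i)[m]$ has the form $\lambda_i^\alpha P_{i,m}(\alpha)$.
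\end{proof}

\section{The fixed point equation on a curve}

\subsection{The setting}\label{ss:curve}

Let $X$ be a smooth projective curve over $K$, $z$ a non-constant function on $X$, and $b\in X(K)$ a simple zero of $z$. Before any extension of scalars, we suppose that the residue field of $K$ is $\mathbb{F}_q$. We identify $S$ with its reduction. Let $\mathfrak{X}$ be the normalization of $\mathbb{P}^1_{\mathcal{O}_K}$ in $X$.

\begin{itemize}
\item[(C1)] Above an open subscheme of $\mathbb{P}^1_{\mathcal{O}_K}$ with special fibre $\mathbb{P}^1-S$, the scheme $\mathfrak X$ is smooth over $\mathcal{O}_K$, the zeros and poles of $z$ are disjoint sections with multiplicities prime to $p$, and $z$ is \'etale elsewhere. The part $\bar Y$ of the special fibre above $\mathbb{G}_m-S$ is geometrically connected, and its points at infinity are rational.
\end{itemize}

Let $\Od$ be the ring of overconvergent functions on $z^{-1}(U^{\an})$. It is finite over $\A^\dagger$, stable under $\theta$, and embedded in $K[[z]]$ by expansion at $b$.

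By \'etaleness, $z\mapsto z^q$ extends uniquely to an overconvergent lift $\varphi$ of the Frobenius of $\bar Y$. On the residue disc of a zero or pole of $z$, there is a coordinate $t$ with $z^{\pm1}=ct^e$ and $c$ a unit of $\mathcal{O}_K$. Then $\varphi(t)=c't^q$ for a unit $c'$. So $\varphi$ is a finite flat endomorphism of $\Od$, and its trace is $q\psi$. In particular $\Od$ is stable under $\psi$.

The map $h\mapsto h\frac{dz}z$ identifies $\Od/\theta\Od$ with $H^1_{\mathrm{rig}}(\bar Y)$, and the Frobenius acts by $q\varphi$. The classes without residues form the first cohomology of the smooth compactification of $\bar Y$. There the Frobenius is semisimple, with eigenvalues of complex absolute value $\sqrt q$ (Weil). On residues it acts by $q$. So it is semisimple on the whole space, and we can choose $h_0,\ldots,h_\beta\in\Od$ as in \S\ref{ss:def}. For the radius we shall also assume:

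\begin{itemize}
\item[(C2)] The map $z:X\to\mathbb{P}^1_K$ is unramified outside $\Sigma=\{0,\infty\}\cup\{x_\xi\}_{\xi\in S}$, its ramification indices are prime to $p$, and the $h_i$ are rational functions with poles above $\Sigma$.
\end{itemize}

If $X$ with the reduced divisor $z^{-1}(\Sigma)$ has good reduction, rational $h_i$ can be chosen, by the comparison of algebraic and rigid cohomology \cite{BC}. So both hypotheses can be satisfied at almost all places of a large enough number field of definition.

\subsection{Iterated integrals and the Frobenius}

Put $\Omega=\sum_ih_ie_i$. Let $\Li=\sum_w\Li_w\,w$ be the unique solution of $\theta\Li=\Omega\Li$ of the form $(1+O(z))\exp(e_0\log z)$, with coefficients in $K[[z]][\log z]$. We extend $\varphi$ and $\psi$ by $\varphi(\log z)=q\log z$ and $\psi(f\log^jz)=q^{-j}\psi(f)\log^jz$. Put
$$\C_n=\sum_{|w|\le n}\Od\Li_w,\qquad\M_n=\C_n\cap zK[[z]] .$$
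We write $\theta^{-1}$ for the inverse of $\theta$ on $zK[[z]]$. The first assertion of the next lemma is classical.

\begin{Lemma}\label{lem:span}
The $\Li_w$ are linearly independent over $\Od$. We have $\theta^{-1}\M_n\subset\M_{n+1}$, and $\M_n/\theta\M_n$ is spanned by the series $\theta^{|w|-n}\Li_w$, for $w\in\W$ with $|w|\le n+1$.
\end{Lemma}

\begin{proof}
Order the words by length and then lexicographically. Suppose there is a relation $\sum a_w\Li_w=0$ over the fraction field of $\Od$. Take one whose largest word $e_iv$ is minimal and has coefficient $1$. Its derivative must be the trivial relation. So the coefficients of maximal length are constant, and $\theta a_v+\sum_ja_{e_jv}h_j=0$. This forces $a_v$ to have no pole, and contradicts the independence of the classes of the $h_j$.

Let $|w|=n$ and $a=\sum c_ih_i+\theta a'\in\Od$. Then
$$a\Li_w=\sum_ic_i\,\theta\Li_{e_iw}+\theta(a'\Li_w)-a'\theta\Li_w ,$$
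and the last term is in $\C_{n-1}$. By induction on $n$, each $g\in\M_n$ satisfies $\theta^{-1}g=g'+\sum_{|v|=n+1}c_v\Li_v$ with $g'\in\C_n$ and $c_v\in K$. Thus $\theta^{-1}g\in\M_{n+1}$.

The derivative of $\Li$ with respect to $\log z$ is $\Li\cdot e_0$. By linear independence, a combination without logarithms therefore involves no word ending with $e_0$. So the words $v$ that occur are of the form $e_0^{n+1-|w|}w$ with $w\in\W$. For these, $\Li_v\in zK[[z]]$ and $\theta\Li_v=\theta^{|w|-n}\Li_w$. It follows that $g'\in\M_n$, which gives the last assertion.
\end{proof}

We recall the construction of the Frobenius of the fundamental group at the tangential base point at $b$ \cite{De}. Let $I$ be the augmentation ideal of $\U$. There is a unique pair formed by a continuous algebra automorphism $\phi$ of $\U$ and a series $G\in\Od\langle\langle e_0,\ldots,e_\beta\rangle\rangle$, with $G(b)=1$, such that
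\begin{equation}\label{eq:G}
\theta G=q\varphi(\Omega)G-G\phi(\Omega).
\end{equation}
Here $\varphi$ acts on coefficients and $\phi$ on letters. Indeed, one solves \eqref{eq:G} degree by degree, using $\Od=\theta\Od\oplus\bigoplus_iKh_i$. In degree one we get $\phi(e_i)\equiv\pi_ie_i\bmod I^2$. Evaluating at $b$, we get $\phi(e_0)=qe_0$. It follows that
\begin{equation}\label{eq:frob}
\varphi(\Li)=G\,\phi(\Li),
\end{equation}
since both sides satisfy the same differential equation with the same normalization.

By \eqref{eq:frob}, $\varphi\Li_w\equiv\pi_w\Li_w\bmod\C_{|w|-1}$. So the $\varphi\Li_w$ with $|w|\le n$ also form a basis of $\C_n$. As $\psi(a\,\varphi\Li_w)=\psi(a)\Li_w$, the module $\C_n$ is stable under $\psi$. Hence \emph{$\M_n$ is a Frobenius lattice of series}.

For $g=\sum a_w\Li_w\in\C_n$ and $\gamma\in\U$, put $\langle g,\gamma\rangle=\sum_wa_w(b)\gamma[w]$. We have
\begin{equation}\label{eq:pair}
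\langle\theta g,\gamma\rangle=\langle g,e_0\gamma\rangle,\qquad
\langle\varphi g,\gamma\rangle=\langle g,\phi\gamma\rangle,\qquad
\langle\psi g,\gamma\rangle=\langle g,\phi^{-1}\gamma\rangle .
\end{equation}
The first formula holds because $(\theta a_w)(b)=0$ and $\Omega(b)=e_0$. The second follows from \eqref{eq:frob} and $G(b)=1$. The third follows from the second, by writing $g$ in the basis $(\varphi\Li_w)$ and using $(\psi a)(b)=a(b)$.

\subsection{Diagonalization of the Frobenius}

\begin{Lemma}\label{lem:nu}
There is a continuous algebra automorphism $\nu$ of $\U$ such that $\nu(e_0)=e_0$ and, for $i\ge1$,
$$\nu(e_i)\equiv e_i\bmod I^2,\qquad\phi\nu(e_i)=\pi_i\nu(e_i),\qquad\nu(e_i)[e_0^k]=0\text{ for all }k .$$
\end{Lemma}

\begin{proof}
The eigenvalues of $\phi$ on $I^k/I^{k+1}$ have complex absolute value at least $q^{k/2}$. If $\pi_i\ne q$, then $\phi-\pi_i$ is therefore invertible on $I^2$, and $e_i$ lifts to an eigenvector.

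For the eigenvalue $q$, let $x$ be a point at infinity of $\bar Y$. Let $\mathcal{R}_x$ be the Robba ring at $x$, with parameter $t$. The equation $\theta\Lambda=\Omega\Lambda$ has a solution with coefficients in $\mathcal{R}_x[\log t]$ whose coefficient at the empty word is $1$. By \eqref{eq:G}, $\varphi(\Lambda)=G\phi(\Lambda)c$ for some $c\in1+I$. Since $\phi-1$ is invertible on each $I^k/I^{k+1}$ with $k\geq1$, there is a unique $\gamma\in1+I$ with $c\gamma=\phi(\gamma)$. Replacing $\Lambda$ by $\Lambda\gamma$, we get $\varphi(\Lambda)=G\phi(\Lambda)$. This is the Coleman continuation of $\Li$ \cite{Bes}.

Let $\partial$ be the derivative with respect to $\log t$. Then $\partial\Lambda=\Lambda N_x$ for an element $N_x\in I$ with
$$N_x\equiv\sum_j\Res_x\Big(h_j\frac{dz}z\Big)e_j\bmod I^2 .$$
Apply $\partial$ to $\varphi(\Lambda)=G\phi(\Lambda)$. Since $\partial\varphi=q\varphi\partial$, we obtain $\phi(N_x)=qN_x$. The residues vanish on the eigenspaces for eigenvalues other than $q$, and separate the classes with eigenvalue $q$. So each $e_i$ with $\pi_i=q$ is congruent modulo $I^2$ to a linear combination of the $N_x$.

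Finally, \eqref{eq:pair} applied to $\Li_{e_0^k}=\log^k(z)/k!$ gives $(\phi\gamma)[e_0^k]=q^k\gamma[e_0^k]$. So the projection of $\U$ onto $K[[e_0]]$ commutes with $\phi$. For $i\ge1$, we subtract from each eigenvector its projection.
\end{proof}

We fix any such $\nu$. For $w,u\in\W$ we have
\begin{equation}\label{eq:tri}
F^\nu_{w,u}=0\ \text{ if }|u|>|w|,\qquad F^\nu_{w,u}(0)=\delta_{w,u}\ \text{ if }|u|=|w| .
\end{equation}
Indeed, $\nu(u)$ is a product of $|u|$ factors, the first of which contains no pure power of $e_0$. In a contribution to $e_0^lw$, each factor thus supplies at least one letter of $w$. The second formula holds because $\nu(u)\equiv u\bmod I^{|u|+1}$.

\subsection{The fixed point equation}

For $g\in\M_n$ and $u\in\W$, put
$$T_u(g)=\sum_{l\in\mathbb{Z}}\langle\theta^{-l}g,\nu(u)\rangle\,s^l .$$
By \eqref{eq:pair}, this lies in $s^{-n}K[[s]]$. From \eqref{eq:pair}, $\theta^{-l}\psi=q^l\psi\theta^{-l}$ and $\phi\nu(u)=\pi_u\nu(u)$, we get
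\begin{equation}\label{eq:T}
T_u(\theta g)=sT_u(g),\qquad T_u(\psi g)(s)=\pi_u^{-1}T_u(g)(qs),\qquad T_u(\Li_w)=F^\nu_{w,u}\quad(w\in\W).
\end{equation}
In the last formula, the terms with $l<0$ vanish because $w$ does not begin with $e_0$.

\begin{Proposition}\label{prop:curve}
There are series $E_u\in zK[[z]]$ $(u\in\W)$ with $\psi E_u=\pi_u^{-1}E_u$ and the following property. For every $n\geq0$ and $g\in\M_n$, there are unique $G_u\in\LA$ such that
\begin{equation}\label{eq:g}
g[m]=\sum_{u\in\W,\ |u|\le n+1}G_u(m)\,m^{|u|-n}E_u[m]\qquad(m\ge1).
\end{equation}
The Taylor series of $G_u$ at $0$ is $s^{n-|u|}T_u(g)$.
\end{Proposition}

\begin{proof}
Let $\W_n=\{u\in\W:|u|\le n+1\}$, and put $\mathbf T=(s^{n-|u|}T_u)_{u\in\W_n}$. For $w\in\W_n$ let $y_w=\theta^{|w|-n}\Li_w$. By Lemma \ref{lem:span}, for every $k$,
\begin{equation}\label{eq:dec}
\M_n=\sum_{j<k}\ \sum_{w\in\W_n}K\theta^jy_w+\theta^k\M_n .
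\end{equation}
The $u$-component of $\mathbf T(y_w)$ is $s^{|w|-|u|}F^\nu_{w,u}$. By \eqref{eq:tri}, it is a power series with constant term $\delta_{w,u}$. The poles of $T_u$ on $\M_n$ have bounded order. Letting $k$ grow in \eqref{eq:dec}, we deduce that $\mathbf T$ takes values in $K[[s]]^{\W_n}$, and that $T_u$ vanishes on $\M_n$ when $|u|>n+1$. Moreover $\mathbf T$ induces isomorphisms
\begin{equation}\label{eq:iso}
\M_n/\theta^k\M_n\simeq(K[s]/s^k)^{\W_n},
\end{equation}
since it sends the spanning family $(\theta^jy_w)$ to a basis.

By \eqref{eq:T}, $\psi$ acts on the $u$-component of the right-hand side by $P(s)\mapsto\lambda_uP(qs)$, where $\lambda_u=q^{|u|-n}\pi_u^{-1}$. So the constant basis vector $\delta_u$ is an eigenvector. By Lemma \ref{lem:eig} (ii), for $k$ large it has a unique lift $E_u^{(n)}\in\M_n(\lambda_u)$. By uniqueness this lift does not depend on $k$. It satisfies $\psi E_u^{(n)}=\lambda_uE_u^{(n)}$ and $\mathbf T(E_u^{(n)})=\delta_u$.

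Since $T_{u'}$ vanishes on $\M_n$ for $|u'|=n+2$, the series $\theta^{-1}E_u^{(n)}$ has the defining properties of $E_u^{(n+1)}$. Hence $E_u=\theta^{n-|u|}E_u^{(n)}$ does not depend on $n$. Its eigenvalue is $\pi_u^{-1}$.

By \eqref{eq:iso}, the $E_u^{(n)}$ form a basis of $\M_n/\theta\M_n$. So part (i) of the theorem gives \eqref{eq:g}. By Lemma \ref{lem:LA}, replacing each $G_u$ by its Taylor polynomial of degree less than $k$ changes $g$ by an element of $\theta^k\M_n$. Applying \eqref{eq:iso} for all $k$ identifies the Taylor series.
\end{proof}

\begin{proof}[Proof of part \textup{(ii)} and of the first half of part \textup{(iii)}]
Let $w\in\W$ and $n=|w|-1$. Apply Proposition \ref{prop:curve} to $g=\theta\Li_w\in\M_n$. The Taylor series of $G_u$ is $s^{|w|-|u|}F^\nu_{w,u}$. So $F_{w,u}=s^{|u|-|w|}G_u$ lies in $\LA$ and has Taylor series $F^\nu_{w,u}$. Equation \eqref{eq:g} becomes $\Li_w[m]=\sum_uF_{w,u}(m)E_u[m]$. Replacing $m$ by $q^\alpha m$ gives \eqref{eq:main2}.

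Assume (C2). Let $(a_j)$ be a basis of $\mathcal{O}(X-z^{-1}\Sigma)$ over $\mathcal{O}(\mathbb{P}^1-\Sigma)$. The Frobenius module $\M_n[1/\eta]$ has the basis $(a_j\Li_v)$, where $|v|\le n$ and $v$ does not end with $e_0$. In this basis the connection is rational with poles in $\Sigma$, and it is a successive extension of copies of $z_*\mathcal{O}_X$. So it is regular, and the denominators of its exponents divide the ramification indices. It therefore has good reduction, and $g$ is a rational section. By Proposition \ref{prop:radius}, the $G_u$ have radius at least $R_*$. So do the $F_{w,u}$.
\end{proof}

\begin{Remark}
Proposition \ref{prop:curve} applies to all iterated integrals without logarithms of forms $h\frac{dz}z$ with $h\in\Od$, whether or not the poles of these forms collide modulo $p$. On $\mathbb{P}^1$ this includes the roots of unity of order divisible by $p$ considered in \cite{J4}.
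\end{Remark}

\subsection{The iteration equation}\label{ss:iter}

Let $J$ be the closed ideal of $\U$ generated by $e_1,\ldots,e_\beta$. The quotient $J/Je_0$ is a left $K[[e_0]]$-module with topological basis $\W$. Let $\gamma$ be a continuous automorphism of $\U$ which preserves $J$ and satisfies $\gamma(e_0)=ce_0$. It acts semilinearly on $J/Je_0$. Its matrix is $F^\gamma(e_0)$, where $F^\gamma$ is defined as in \eqref{eq:F}. Therefore
\begin{equation}\label{eq:action}
F^{\gamma\gamma'}(s)=F^\gamma(s)F^{\gamma'}(cs).
\end{equation}
This is the form taken here by the group law of the pro-unipotent harmonic action. The matrices are block triangular for the length of words, so we may restrict them to words of bounded length. We do so, and we write $D$ for the diagonal matrix $(\pi_u)$.

\begin{Proposition}
For $\alpha\ge0$, the matrix $B_\alpha(s)=F^{\phi^{-\alpha}}(q^\alpha s)$ satisfies
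$$B_\alpha(s)=F^\nu(q^\alpha s)\,D^{-\alpha}\,F^\nu(s)^{-1}.$$
Assume \textup{(C1)}, \textup{(C2)} and $R_*>1$. Then $B_\alpha$ is meromorphic on $|s|<R_*$, and
$$\Li_w[q^\alpha m]=\sum_uB_\alpha(m)_{w,u}\Li_u[m]$$
for all $\alpha\ge0$ and all $m\ge1$ with $\det F^\nu(m)\neq0$. This excludes finitely many $m$.
\end{Proposition}

\begin{proof}
Let $\Delta$ be the automorphism $e_i\mapsto\pi_ie_i$, whose matrix is $D$. We have $\phi^{-\alpha}\nu=\nu\Delta^{-\alpha}$, and \eqref{eq:action} gives the first formula. The rest follows from \eqref{eq:main2}, because $\det F^\nu$ is analytic on $|s|<R_*$ and equals $1$ at $0$.
\end{proof}

\section{Comparison with the cyclotomic case, and optimality}

\subsection{The cyclotomic case}\label{ss:cyc}

Take $X=\mathbb{P}^1$, $S=\mu_N$, $x_\xi=\xi$ and $h_\xi=z/(z-\xi)$. Then $\pi_u=q^{|u|}$ and $R_*=p$. Near $\xi$, the Coleman continuation of $\Li$ is $(1+O(z-\xi))(1-z/\xi)^{e_\xi}\Phi^{(\xi)}$. Here $\Phi^{(\xi)}$ is the generating series of $p$-adic cyclotomic multiple zeta values \cite{F,Y}, denoted by $\Phi^{(\xi)}_{q,-\infty}$ in \cite{J3}. So the proof of Lemma \ref{lem:nu} allows the choice
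$$\nu(e_\xi)=(\Phi^{(\xi)})^{-1}e_\xi\Phi^{(\xi)} .$$

For $w$ as in \eqref{eq:har}, put $d(w)=d$; we allow $d=0$. We have $\Li_w[m]=(-1)^{d(w)+1}m^{-|w|}\har_m(w)$. Since $\Phi^{(\xi)}[e_0^k]=0$ for $k\geq1$, we have $F^\nu_{w,u}=\delta_{w,u}$ when $d(u)\ge d(w)$. In particular $\det F^\nu=1$.

Multiply \eqref{eq:main2} by $(q^\alpha m)^{|w|}$ and let $\alpha\to\infty$. By \eqref{eq:tri}, the limit $\har^\infty_m(w)=\lim_\alpha\har_{q^\alpha m}(w)$ exists and equals $(-1)^{d(w)+1}m^{|w|}E_w[m]$. With $s=q^\alpha m$, equation \eqref{eq:main2} thus reads
$$\har_{q^\alpha m}(w)=\sum_u(-1)^{d(w)-d(u)}\,s^{|w|-|u|}\;\nu(u)\Big[\frac1{1-se_0}w\Big]\,\har^\infty_m(u).$$
For $m=1$, and up to sign conventions, this is the fixed point equation of \cite{J3}, \S2.1.3, written word by word.

\subsection{Optimality of the radius}

\begin{Proposition}
On $\mathbb{P}^1-\{0,1,\infty\}$, with $q=p$, the series $F=F^\nu_{e_1e_1,e_1}$ has radius of convergence exactly $p$.
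\end{Proposition}

\begin{proof}
Put $H_m=\sum_{0<j<m}1/j$. Equation \eqref{eq:main2} gives $H_m=mE_{e_1e_1}[m]-F(m)$, where $E_{e_1e_1}[pm]=p^{-2}E_{e_1e_1}[m]$. So $P(s)=p^{-1}F(s/p)-F(s)$ satisfies
$$P(pm)=H_{pm}-p^{-1}H_m=\sum_{0<j<pm,\ p\nmid j}\frac1j .$$
If the radius of $F$ exceeded $p$, then $P$ would be analytic on $|s|\le1$. The identity $P(s+p)-P(s)=\sum_{j=1}^{p-1}(s+j)^{-1}$ holds at all positive multiples of $p$, so it would hold on that disc. This is impossible, because the right-hand side has a pole at $-1$.
\end{proof}

\begin{Remark}
The dependence of $R_*$ on the points $x_\xi$ is also sharp. Take $S=\{1\}$, $\M=\A^\dagger$, $E_1=1/(1-z)$, and $f=1/(1-z/x)$ with $\omega^p<|x-1|<1$. Then $F_1(s)=x^{-s}$, and its Taylor series $\exp(-s\log x)$ has radius $\omega/|\log x|$. This equals $R_*$ whenever $|x-1|$ is not one of the numbers $\omega^{1/p^j}$, $j\geq0$.
\end{Remark}

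\subsection{A divergent expansion at a bad prime}

It is natural to ask whether an iterated integral over a number field has a convergent expansion at every prime. The answer is no, already when a single pole meets $\infty$ modulo $p$. This completes the proof of part (iv).

\begin{Proposition}
Let $f=\int_0^z\frac{dt_2}{t_2-p^{-1}}\int_0^{t_2}\frac{dt_1}{t_1-1}\in\mathbb{Q}[[z]]$, and let $q$ be a power of $p$. The sequence $f[q^\alpha]$ is not equal, for $\alpha$ large, to a finite sum $\sum_i\lambda_i^\alpha\alpha^{j_i}F_i(q^\alpha)$ with $\lambda_i\in\mathbb{C}_p^\times$, integers $j_i\ge0$, and power series $F_i$ of positive radius of convergence.
\end{Proposition}

\begin{proof}
Let $m=q^\alpha$. It is equivalent to consider $a_\alpha=-mf[m]=\sum_{0<j<m}p^j/(j-m)$. For $0<j<m$ we have $|j-m|=|j|\ge1/j$ and
$$\frac1{j-m}=\sum_{k=1}^{n}\frac{m^{k-1}}{j^{k}}+\frac{m^n}{j^n(j-m)} .$$
Put $c_k=\sum_{j\ge1}p^j/j^k$. Since $p^{-j}$ decreases faster than any power of $j$, we get, for each fixed $n$,
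$$a_\alpha=\sum_{k=1}^{n}c_k\,q^{\alpha(k-1)}+O(|q|^{\alpha n}).$$

Such an asymptotic expansion is unique. Indeed, suppose that a finite sum $\sum\lambda^\alpha P_\lambda(\alpha)$, with polynomials $P_\lambda$ and all $|\lambda|>c$, is $O(c^\alpha)$. If some $P_\lambda$ were non-zero, a polynomial in the shift $\alpha\mapsto\alpha+1$ would turn the sum into $\lambda^\alpha$, which is not $O(c^\alpha)$. So a convergent expansion of $a_\alpha$ would force $|c_k|$ to grow at most geometrically.

The term $p^j/j^k$ has valuation $j-kv_p(j)$. The minimum over $j$ is $\min_i(p^i-ki)$. If $k$ is not of the form $p^{i+1}-p^i$, it is attained at a single $j$. For such $k$ we get $v_p(c_k)\le p^i-ki$ for every $i$. Hence $v_p(c_k)/k\to-\infty$ along these $k$, a contradiction.
\end{proof}

\end{document}
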